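# Quantization for the planar Lane–Emden–Hénon equation without energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta u=Wu^p$ in planar domains as $p\to\infty$, where $W$ has isolated zeros or poles of order $2\alpha>-2$. Chen and Li obtained a quantization formula which, for integer $\alpha$, contains an undetermined factor $c\ge1$. We show that $c=1$ for every $\alpha$. We then remove the energy bound, the boundary condition and the assumption that blow-up is isolated. Every sequence of positive solutions subconverges to a background $h$ with $(\partial_zh)^2$ meromorphic, and a peak at $a$ has height $\gamma$ given by $\gamma(1-2\log\gamma)=h(a)$. We also show that non-simple blow-up occurs in the Dirichlet Hénon problem for every integer $\alpha\geq1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a domain and let $p_n\to\infty$. We consider continuous distributional solutions of

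$$-\Delta u_n=W_nu_n^{p_n},\qquad u_n>0\quad\text{in }\Omega. \tag{1}$$

### Known results

For $W_n\equiv1$ and zero boundary values, least energy solutions were analysed by Ren–Wei [RW] and Adimurthi–Grossi [AG]. Under the bound $p_n\int|\nabla u_n|^2\le C$, De Marchis–Grossi–Ianni–Pacella [DGIP] and Thizy [Th], building on [DIP], proved that each peak has height $\sqrt e$ and energy $8\pi e$. Kamburov–Sirakov [KS] proved $\|u_n\|_\infty\le C(\Omega)$ without an energy bound. The energy bound holds in simply connected domains [Ba], but not in general. The recent analyses of bubble trees [BT] and of Lane–Emden systems [GP] also use integral bounds.

For $W=|x|^{2\alpha}$ with $\alpha\notin\mathbb N$, solutions concentrating at $0$ were constructed in [EPW].

The best quantization result I know for vanishing weights is due to Chen and Li [CL, Theorems 1.3 and 1.5]. They take $W_n=V_n\prod|x-q_i|^{2\alpha_i}$ with $\alpha_i>0$ and $\log V_n$ bounded in $W^{1,\infty}$. They assume $p_n\int W_nu_n^{p_n}\le C$, together with either zero boundary values or isolated blow-up of $p_nu_n$. Near a blow-up point $q$ with exponent $\alpha$, their conclusion is

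$$\max u_n\to\gamma\ge\sqrt e,\qquad p_nW_nu_n^{p_n-1+t}\rightharpoonup8\pi(1+\alpha)e^{t/2}c^t\delta_q\quad(t=0,1,2)$$

for some $c\ge1$. They obtain $c=1$ and $\gamma=\sqrt e$ only for $\alpha\notin\mathbb N$. They leave open the integer case, in which the analogous Liouville equation has non-simple blow-up [KL].

### Results

Fix a finite set $Z\subset\Omega$ and numbers $\alpha(q)>-1$ for $q\in Z$. Throughout, the weights satisfy the following conditions, with gradients taken almost everywhere.

* **(W1)** $\log W_n$ is bounded in $W^{1,\infty}_{\rm loc}(\Omega\setminus Z)$.
* **(W2)** Near each $q\in Z$ we have $|x-q|\,|\nabla\log W_n|\le C$, and $(x-q)\cdot\nabla\log W_n\to2\alpha(q)$ as $x\to q$, uniformly in $n$.

This includes the weights of [CL], Hardy weights, and logarithmic corrections. It also includes nondegenerate zeros of a smooth $W\ge0$, such as $x_1^2+2x_2^2$, for which $\alpha=1$.

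Put $\kappa=1+\alpha$ on $Z$ and $\kappa=1$ off $Z$. Let $d(x)=\min\{1,\operatorname{dist}(x,Z)\}$.

**Theorem A (sharp quantization).** *Let $u_n$ solve (1), and suppose $p_nu_n(x_n)\le C$ for some points $x_n$ in a compact subset of $\Omega$. Along a subsequence there is a locally finite set $S\subset\Omega$ such that $p_nu_n$ is locally bounded in $\Omega\setminus S$, $\max_{\overline B_r(a)}u_n\to\sqrt e$ for $a\in S$ and small $r$, and*

$$p_nW_nu_n^{p_n-1+t}\rightharpoonup8\pi e^{t/2}\sum_{a\in S}\kappa(a)\delta_a\qquad\text{for every }t\in\mathbb R. \tag{2}$$

Thus $c=1$ and $\gamma=\sqrt e$ for all $\alpha>-1$.

The main theorem assumes nothing about the solutions. Let $\Gamma:[0,1]\to[1,\sqrt e]$ be the decreasing homeomorphism defined by

$$\Gamma(\ell)\bigl(1-2\log\Gamma(\ell)\bigr)=\ell .$$

**Theorem B (arbitrary positive solutions).** *Let $u_n$ solve (1). Along a subsequence the following hold.*

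1. *$u_n\to h$ in $W^{1,1}_{\rm loc}(\Omega)$, where $h$ is continuous and superharmonic, and $0\le h\le1$. The function $(\partial_zh)^2$ is holomorphic in $\Omega\setminus Z$, with at most simple poles on $Z$.*

2. *For each compact $K\subset\Omega$, all $x\in K$ and all $0<r\le r_K$,*
$$\int_{B_r(x)}p_nW_nu_n^{p_n}\le C_K\Bigl(1+\frac{p_nr}{\sqrt{r+d(x)}}\Bigr).$$

3. *$h-o(1)\le u_n\le\Gamma(h)+o(1)$ locally uniformly in $\Omega$.*

4. *Let $K\subset\{h<1\}$ be compact. Along a further subsequence there are radii $r_n=p_n^{-j}$, with $j\ge3$ fixed, and finite sets $X_n$ in a fixed compact subset of $\{h<1\}$, with the following properties. The discs $B_{r_n}(x)$, $x\in X_n$, are disjoint. On the part of $K$ outside these discs, $u_n-h\to0$ uniformly. For each $t\in\mathbb R$, uniformly in $x\in X_n$,*
$$\sup_{B_{r_n}(x)}u_n=\Gamma(h(x))+o(1),\qquad\int_{B_{r_n}(x)}p_nW_nu_n^{p_n-1+t}=8\pi\kappa(x)\Gamma(h(x))^t+o(1). \tag{3}$$

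The number of peaks may tend to infinity. Since $\Gamma(1)=1$, part 3 gives $u_n\to1$ on the set $\{h=1\}$ not covered by part 4. To my knowledge Theorem B is new even for $W_n\equiv1$.

**Theorem C (Dirichlet problem).** *Let $\Omega$ be smooth and bounded, and let $\log W_n$ also be bounded in $W^{1,\infty}$ near $\partial\Omega$. Let $u_n\in C(\overline\Omega)$ solve (1) and vanish on $\partial\Omega$.*

1. *$1\le\liminf\|u_n\|_\infty\le\limsup\|u_n\|_\infty\le\sqrt e$.*

2. *$\|u_n\|_\infty\to\sqrt e$ if and only if $\int_\Omega|\nabla u_n|^2\to0$. In this case $h=0$ and, with the subsequence and sets $X_n$ of Theorem B(4) for a sufficiently large $K$,*
$$p_n\int_\Omega|\nabla u_n|^2=(8\pi e+o(1))\sum_{x\in X_n}\kappa(x).$$

3. *If $p_n\int_\Omega W_nu_n^{p_n}\le C$, then Theorem A applies, $S$ is finite and nonempty, and (2) holds on $\overline\Omega$.*

**Theorem D (examples).**

1. *In an annulus, with $W_n\equiv1$, there are Dirichlet solutions with $1<\lim\|u_n\|_\infty<\sqrt e$.*

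2. *For every integer $\alpha\ge1$ there are a smooth bounded domain $\Omega\ni0$ and Dirichlet solutions with $W_n=|x|^{2\alpha}$ and $p_n\int|\nabla u_n|^2\le C$ that blow up non-simply at $0$. That is, $p_n|z_n|^{2+2\alpha}u_n(z_n)^{p_n-1}\to\infty$ for some $z_n\to0$.*

### Method

There are two main steps. The first is the mass estimate B(2), obtained by applying the weak $L^1$ bound for the Beurling transform to $(\partial_zu_n)^2$. Using this quantity to handle unboundedly many concentration points is in the spirit of Sandier–Serfaty [SS].

The second is a local theorem over an arbitrary constant background (Proposition 6). Its statement is invariant under rescaling, so it can be proved by induction on the mass. I borrow the rescaling at the distance to $Z$ from [Ta, CL], and the use of the Pohozaev identity as an upper bound for the mass from [DIP, CL].

No result of [CL] is used. The proof of [CL, Theorem 1.1] uses zero boundary values, but that theorem is then applied to rescaled solutions, for which it can fail (Example 1 below). Rescaled solutions may lie over a positive background, and accounting for it cancels the factor $c$.

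## 2. A priori bounds

We often omit the index $n$ and pass to subsequences. Constants do not depend on $n$. The arguments of Sections 2–5 are local, so they also apply to sequences defined on domains that exhaust $\Omega$.

Integrating (W2) along rays gives

$$\log W_n(x)=(2\alpha(q)+o(1))\log|x-q|\quad\text{as }x\to q,\text{ uniformly in }n. \tag{4}$$

Hence there are $s\in(1,2)$ and $\sigma>0$ such that $W_n^s$ and $W_n^{-\sigma}$ are bounded in $L^1_{\rm loc}$. We may assume $W_n\to W_\infty$ in $L^1_{\rm loc}$ and locally uniformly off $Z$. Each $u_n$ lies in $W^{2,s}_{\rm loc}\subset W^{1,2}_{\rm loc}$ and is $C^2$ off $Z$.

Set

$$U=pu,\qquad\mu=-\Delta U=pWu^p,\qquad E=\frac p{p+1}\,u\mu .$$

We regard $\mu$ both as a function and as a measure. Off $Z$,

$$\nabla E=\mu\nabla U+E\nabla\log W. \tag{5}$$

Write $\langle f\rangle_B$ for the mean of $f$ over a disc $B$, and $\bar u(x,r)$ for the mean of $u$ over $\partial B_r(x)$. Then

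$$\bar u(x,r)-\bar u(x,\rho)=\frac1{2\pi p}\int_r^\rho\mu(B_\tau(x))\frac{d\tau}\tau. \tag{6}$$

We use two standard facts. Positive superharmonic functions satisfy $\int_Ku\le C_K\inf_Ku$ on compact sets. A sequence of superharmonic functions bounded in $L^1_{\rm loc}$ is locally bounded below, has locally bounded Riesz mass, and is precompact in $W^{1,1}_{\rm loc}$.

The next lemma is a local weighted counterpart of the bound in [KS].

**Lemma 1.** *Any sequence of solutions of (1) is bounded in $L^\infty_{\rm loc}$. A subsequence converges in $W^{1,1}_{\rm loc}$ to a superharmonic function $h$ with $0\le h\le1$.*

*Proof.* Test (1) with the first Dirichlet eigenfunction of a fixed disc $B\Subset\Omega\setminus Z$. This gives $\inf_Bu\le C$. So $u$ and $Wu^p$ are bounded in $L^1_{\rm loc}$, and a limit $h$ exists. With $\eta=\sigma/(1+\sigma)$, Hölder's inequality gives

$$\int_Ku^{\eta p}\le\Bigl(\int_KWu^p\Bigr)^\eta\Bigl(\int_KW^{-\sigma}\Bigr)^{1-\eta}\le C_K. \tag{7}$$

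In particular $h\le1$.

Let $B_{3R}(a)\Subset\Omega$ and $x\in B_{2R}(a)$. By (6), the function $\phi(\tau)=\bar u(x,Re^{-p\tau})$ is concave on $[0,\infty)$. It is also positive. By superharmonicity and (7),

$$\phi(1)\le\langle u\rangle_{B_{Re^{-p}}(x)}\le(Ce^{2p})^{1/(\eta p)}\le C.$$

Thus $\phi(\tau)\le C\tau$ for $\tau\ge1$. Green's formula and Hölder's inequality give $u(x)-\bar u(x,r)\le Cr^\beta\sup_{B_r(x)}u^p$, where $\beta=2-2/s\in(0,1)$. Therefore

$$u(x)\le C\tau+C\Bigl(e^{-\beta\tau}\sup_{B_{Re^{-p\tau}}(x)}u\Bigr)^p\qquad(\tau\ge1). \tag{8}$$

Put $g(y)=2-|y-a|/R$, and let $x$ maximize $gu$ on $\overline B_{2R}(a)$. It suffices to bound this maximum, so assume it is at least $4$. Then $u(x)\ge2$, and $u\le2u(x)$ on $B_{Rg(x)/2}(x)$. Take $\tau=\beta^{-1}\log(2u(x))\ge1$. Since $e^{-p\tau}\le1/(2u(x))\le g(x)/2$, estimate (8) gives $u(x)\le C\log(2u(x))+C$. Hence $u(x)\le C$. ∎

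In particular $E\le C\mu$ on compact sets.

## 3. The mass estimate

Let $M_n\ge1$ be numbers such that

$$\nabla U_n/M_n\ \text{ is bounded in }L^1_{\rm loc}(\Omega). \tag{9}$$

By Lemma 1, the choice $M_n=p_n$ is always allowed.

**Proposition 2.** *For $x$ in a compact set $K$ and $0<r\le r_K$,*

$$\mu_n(B_r(x))+\frac1r\int_{B_r(x)}|\nabla U_n|\le C_K\Bigl(1+\frac{M_nr}{\sqrt{r+d(x)}}\Bigr)\le C_K(1+M_n\sqrt r). \tag{10}$$

*Proof.* It suffices to work near one point, say $0$. Take $D=B_{4R}\Subset\Omega$ with $R\le1$ and $\overline D\cap Z\subset\{0\}$. By (9), $\mu(D)\le CM$.

Let $P(z)=z$ if $0\in Z$, and $P=1$ otherwise. Write $\partial=\partial_z$. Since $\bar\partial\partial U=-\mu/4$, identity (5) gives

$$\bar\partial\bigl(P(\partial U)^2\bigr)=\tfrac12bE-\tfrac12\partial(PE),\qquad b=P'+P\,\partial\log W,\quad|b|\le C. \tag{11}$$

This holds in distributions on all of $D$. Indeed, if $0\in Z$, cutting off at distance $\varepsilon$ from $0$ produces an error $O\bigl(\int_{B_{2\varepsilon}}(|\nabla U|^2+E)\bigr)$, which tends to $0$ with $\varepsilon$.

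Let $\mathcal Cf=\frac1{\pi z}*f$ and $\mathcal B=\partial\mathcal C$ be the Cauchy and Beurling transforms. Put $Tf=\frac12\mathcal C(bf)-\frac12\mathcal B(Pf)$. Since $E\in L^s(D)$, (11) and Weyl's lemma give

$$P(\partial U)^2=Q+T(E1_D),\qquad Q\text{ holomorphic in }D. \tag{12}$$

The Calderón–Zygmund estimate $|\{|\mathcal Bf|>\lambda\}|\le C\|f\|_1/\lambda$ implies, for every disc $B$,

$$\langle|\mathcal Bf|^{3/4}\rangle_B^{4/3}\le C\|f\|_1/|B|. \tag{13}$$

Also $\langle|\mathcal Cf|\rangle_{B_r(x)}\le C\|f\|_1/r$. Hence

$$\int_D|T(E1_D)|^{1/2}\le C\sqrt M. \tag{14}$$

By (9), (12) and (14), $\int_D|Q|^{1/2}\le CM$. As $|Q|^{1/2}$ is subharmonic, $|Q|\le CM^2$ on $B_{2R}$.

Fix $x\in B_R$ and define

$$L(r)=\frac r{\sqrt{r+|P(x)|}},\qquad A=\sup_{r>0}\frac{\mu(B_r(x)\cap D)}{1+ML(r)}<\infty .$$

The function $L$ is increasing, and $\sqrt2\le L(2r)/L(r)\le2$.

Let $r\le R$ and $B=B_r(x)$. Split $E1_D=f_1+f_2$, where $f_1=E1_{B_{2r}(x)}$. By (13) and the bound on $\mathcal C$,

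$$\langle|Tf_1|^{3/4}\rangle_B^{4/3}\le C\,\frac{r+|P(x)|}{r^2}\,\mu(B_{2r}(x))\le CA\,\frac{1+ML(r)}{L(r)^2}.$$

For $z\in B$ and $|y-x|\ge2r$, the kernel of $T$ at $(z,y)$ is at most $CL(|y-x|)^{-2}$ in absolute value. So on $B$,

$$|Tf_2|\le CA\sum_{i\ge1}\frac{1+ML(2^{i+1}r)}{L(2^ir)^2}\le CA\,\frac{1+ML(r)}{L(r)^2}.$$

Finally, $\langle|P|^{-3/2}\rangle_B^{1/3}\le C(r+|P(x)|)^{-1/2}$. Hölder's inequality and (12) now give

$$\begin{aligned}\frac1r\int_B|\nabla U|&\le Cr\,\langle|P|^{-3/2}\rangle_B^{1/3}\,\langle|P(\partial U)^2|^{3/4}\rangle_B^{2/3}\\&\le C\bigl[M^2L(r)^2+A(1+ML(r))\bigr]^{1/2}\le C(1+\sqrt A)(1+ML(r)).\end{aligned} \tag{15}$$

Testing $-\Delta U=\mu$ with a cutoff gives $\mu(B_{r/2}(x))\le\frac2r\int_B|\nabla U|$. For radii at least $R/2$, the quotient defining $A$ is bounded because $\mu(D)\le CM$. Thus $A\le C(1+\sqrt A)$, and so $A\le C$. Since $|P(x)|\ge d(x)$, this bound and (15) prove (10). ∎

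**Corollary 3.** *Parts 1 and 2 of Theorem B hold. Moreover, if $x_n\to a\in\Omega$, $r_n\to0$ and $\log r_n=o(p_n)$, then*

$$\langle u_n\rangle_{B_{r_n}(x_n)}\to h(a). \tag{16}$$

*Proof.* Take $M=p$. Then (10) gives part 2.

Divide (12) by $p^2$. By (14), the last term tends to $0$ in measure. The functions $Q/p^2$ form a normal family on $B_{2R}$. Hence $P(\partial h)^2$ is holomorphic there. In particular $\nabla h\in L^3_{\rm loc}$, so $h$ is continuous. With Lemma 1, this proves part 1.

Apply Poincaré's inequality and (10) on dyadic discs. For $r<\rho\le r_K$ this gives

$$\bigl|\langle u\rangle_{B_r(x)}-\langle u\rangle_{B_\rho(x)}\bigr|\le C\Bigl(\frac{\log(2\rho/r)}p+\sqrt\rho\Bigr).$$

Take $x=x_n$ and $r=r_n$. Letting $n\to\infty$ and then $\rho\to0$ yields (16). ∎

## 4. Peaks over a constant background

### 4.1. Rescaling and the Pohozaev identity

A *frame* is a sequence $(c_n,r_n)$ with $c_n\to a\in\Omega$ and $r_n\to0$, of one of two types.

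* *Regular:* $r_n/d(c_n)\to0$. Its *order* is $1$, and we put $\xi_n=c_n$.
* *Singular:* $c_n\equiv a\in Z$. Its *order* is $\kappa(a)$, and we put $\xi_n=a+r_ne_1$.

Define

$$\theta_n=\bigl(r_n^2W_n(\xi_n)\bigr)^{1/(p_n-1)},\qquad\tilde u_n(y)=\theta_nu_n(c_n+r_ny),\qquad\tilde W_n(y)=\frac{W_n(c_n+r_ny)}{W_n(\xi_n)}.$$

Then $-\Delta\tilde u_n=\tilde W_n\tilde u_n^{p_n}$, and $\tilde\mu_n(G)=\theta_n\mu_n(c_n+r_nG)$ for bounded Borel sets $G$. By (4), $\theta_n\le1$ for large $n$.

The weights $\tilde W_n$ satisfy (W1) and (W2) on $\mathbb R^2$. In a regular frame $\tilde Z=\emptyset$. In a singular frame $\tilde Z=\{0\}$, with the same exponent $\alpha$.

Call a frame *small* if $M_n\sqrt{r_n}\to0$. In a small frame, (10) shows that $\nabla(p_n\tilde u_n)$ is bounded in $L^1_{\rm loc}(\mathbb R^2)$. It also shows that $\limsup_n\tilde\mu_n(B_R)$ is bounded independently of $R$.

**Lemma 4.** *Let $(c_n,r_n)$ be a small frame of order $\kappa$. Suppose that the limits*

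$$m=\lim_{R\to\infty}\lim_{n\to\infty}\mu_n(B_{Rr_n}(c_n)),\qquad\mathcal E=\lim_{R\to\infty}\lim_{n\to\infty}\int_{B_{Rr_n}(c_n)}u_n\,d\mu_n$$

*exist. Then $m^2=8\pi\kappa\mathcal E$.*

*Proof.* Translate $c_n$ to $0$. Put $\rho=R_nr_n$ and $\rho'=R_n^2r_n$, where $R_n\to\infty$ slowly. We can arrange that $(c_n,\rho')$ is a small frame of the same type, and that the two integrals tend to $m$ and $\mathcal E$ over both $B_\rho$ and $B_{\rho'}$. Then $\mu(B_{\rho'}\setminus B_\rho)\to0$, and $x\cdot\nabla\log W\to2\kappa-2$ uniformly on $B_{\rho'}$.

In $B_{\rho'}$ write

$$\nabla U(x)=-\frac1{2\pi}\int_{B_{\rho'}}\frac{x-y}{|x-y|^2}\,d\mu(y)+\nabla H(x),$$

with $H$ harmonic. By (10), $\int_{B_{\rho'}}|\nabla H|\le C\rho'$. Hence $|\nabla H|\le C/\rho'$ on $B_{2\rho}$.

Let $V(x)=x\chi(x/\rho)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Multiply (5) by $V$, integrate by parts, and symmetrize as in [Sc]:

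$$\int E\,(\operatorname{div}V+V\cdot\nabla\log W)=\frac1{4\pi}\iint_{B_{\rho'}\times B_{\rho'}}\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}\,d\mu\,d\mu-\int V\cdot\nabla H\,d\mu .$$

These steps are valid also in a singular frame. Indeed, $|V|\mu\in L^2$ by (4), and $|\cdot|^{-1}*(\mu1_{B_{\rho'}})\in L^2_{\rm loc}$ because $\mu\in L^s$. So $VE\in W^{1,1}$, and Fubini's theorem applies.

The left side tends to $2\kappa\mathcal E$. The kernel of the double integral is uniformly bounded and equals $1$ on $B_\rho\times B_\rho$, so the first term on the right tends to $m^2/4\pi$. The last term is $O(\rho/\rho')\to0$. ∎

### 4.2. The local theorem

In this subsection assume that **$\nabla U_n$ is bounded in $L^1_{\rm loc}(\Omega)$**. We can then take $M_n=1$, and every frame is small.

Let $\ell_n$ be the mean of $u_n$ over a fixed disc, and put $w_n=p_n(u_n-\ell_n)$. By Poincaré's inequality, $w_n$ is bounded in $L^1_{\rm loc}$. Along a subsequence, $w_n\to w$ in $L^1_{\rm loc}$ and $\mu_n\rightharpoonup\mu_\infty=-\Delta w$. By Lemma 1 we may also assume $\ell_n\to\ell\in[0,1]$.

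**Lemma 5.** *Along a subsequence there are a locally finite set $S$, masses $m_a>0$ and a constant $\Lambda\ge0$ such that $w_n$ is locally bounded in $\Omega\setminus S$ and*

$$\mu_\infty=\Lambda W_\infty e^w\,dx+\sum_{a\in S}m_a\delta_a .$$

*If $m_a>4\pi\kappa(a)$ for some $a\in S$, then $\Lambda=0$.*

*Proof.* Put $\Lambda_n=p\max\{\ell_n,\frac12\}^p$. If $\ell_n\ge\frac12$, then

$$\mu_n=\Lambda_nW_n\bigl(1+w_n/(p\ell_n)\bigr)^p .$$

Locally, $w_n$ is bounded below and $\mu_n$ has bounded mass. Hence $\Lambda_n$ is bounded, and we may assume $\Lambda_n\to\Lambda$. Note that $\Lambda=0$ if $\ell<1$. For every value of $\ell_n$,

$$\mu_n\le\Lambda_nW_ne^{2w_n^+}. \tag{17}$$

Choose $\varepsilon_0>0$ with $1/s+\varepsilon_0/\pi<1$, and let $S=\{a:\mu_\infty(\{a\})\ge\varepsilon_0\}$. A point outside $S$ is the centre of a disc $B$ with $\mu_n(B)<\varepsilon_0$ for large $n$. Let $-\Delta v_n=\mu_n$ in $B$, with $v_n=0$ on $\partial B$. The Brezis–Merle inequality [BM, Theorem 1] gives

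$$\int_Be^{2\pi v_n/\mu_n(B)}\le C.$$

The harmonic functions $w_n-v_n$ are bounded in $L^1(B)$. So $e^{2w_n^+}$ is bounded in $L^{\pi/\varepsilon_0}_{\rm loc}(B)$. By (17), $\mu_n$ is bounded in $L^{s_1}_{\rm loc}(B)$ for some $s_1>1$. Thus $w_n\to w$ locally uniformly off $S$, and the formula for $\mu_\infty$ follows.

Near $a\in S$ we have $w\ge\frac{m_a}{2\pi}\log\frac1{|x-a|}-C$. If $m_a>4\pi\kappa(a)$, then $W_\infty e^w$ is not integrable near $a$, by (4) or (W1). This forces $\Lambda=0$. ∎

**Proposition 6.** *In the situation of Lemma 5, let $a\in S$. Let $B\subset\Omega$ be a closed disc centred at $a$ with $B\cap S=\{a\}$. Then $\Lambda=0$ and, for every $t\in\mathbb R$,*

$$\max_Bu_n\to\Gamma(\ell),\qquad\int_Bp_nW_nu_n^{p_n-1+t}\to8\pi\kappa(a)\Gamma(\ell)^t .$$

*Proof.* Take $a=0$, and write $m=m_a$ and $\kappa=\kappa(a)$. The argument below first proves the proposition for all sequences with $0\notin Z$. It then proves it for all sequences with $0\in Z$, by induction on $\lceil m/8\pi\rceil$. The asserted limits are determined by $\ell$, so we may pass to subsequences.

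Let $\gamma_n=u_n(x_n)=\max_Bu_n$, and assume $\gamma_n\to\gamma$. Since $\mu_\infty$ has an atom at $0$, no subsequence satisfies $\mu_n\le CW_n$ on $B$. By (17), $w_n(x_n)\to\infty$, and so $x_n\to0$. For the same reason $p\gamma_n^p\to\infty$. Hence $\gamma\ge1$ and $p\gamma_n^{p-1}\to\infty$.

**Step 1: one bubble.** Suppose a frame of order $\kappa'$ satisfies

$$p(\theta_n\gamma_n)^{p-1}=1,\qquad|x_n-c_n|\le Cr_n. \tag{18}$$

Let $v_n(y)=p\bigl(u_n(c_n+r_ny)/\gamma_n-1\bigr)$. On each compact set, for large $n$,

$$v_n\le0,\qquad0\le-\Delta v_n=\tilde W_n(1+v_n/p)^p\le\tilde W_n .$$

Also $v_n$ vanishes at the bounded sequence of points $(x_n-c_n)/r_n$. By Harnack's inequality and $W^{2,s}$ estimates, a subsequence converges locally uniformly to a function $v$.

The two limits in Lemma 4 are $\gamma I$ and $\gamma^2I$, where $I=\int_{\mathbb R^2}\tilde W_\infty e^v\in(0,m/\gamma]$. Lemma 4 gives $I=8\pi\kappa'$. Moreover $\bar u_n(c_n,Rr_n)\to\gamma$ for every $R>0$, and $\theta_n\to1/\gamma$.

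**Step 2: a frame carrying mass $8\pi\kappa\gamma$.** We construct a frame of order $\kappa$, with $c_n\to0$ and $\theta_n\to\theta>0$, such that

$$\lim_{R\to\infty}\lim_{n\to\infty}\mu_n(B_{Rr_n}(c_n))=8\pi\kappa\gamma, \tag{19}$$

$$\lim_{n\to\infty}\bar u_n(c_n,Rr_n)=\gamma\bigl(1-2\log(\theta\gamma)\bigr)\quad\text{for all large }R. \tag{20}$$

When $x_n\notin Z$, put $\varepsilon_n=(p\gamma_n^{p-1}W_n(x_n))^{-1/2}$.

*Case 1: $0\notin Z$.* Apply Step 1 to the regular frame $(x_n,\varepsilon_n)$.

*Case 2: $0\in Z$ and $p\gamma_n^{p-1}|x_n|^2W_n(x_n)\le C$.* This expression is read as $0$ if $x_n=0$. By (4) we can choose $r_n\to0$ with $p\gamma_n^{p-1}r_n^2W_n(r_ne_1)=1$. By (W2), $W_n(x)$ is comparable to $W_n(|x|e_1)$, and $r^{2-\kappa}W_n(re_1)$ is increasing for small $r$. Hence $|x_n|\le Cr_n$. Apply Step 1 to the singular frame $(0,r_n)$.

*Case 3: $0\in Z$ and $p\gamma_n^{p-1}|x_n|^2W_n(x_n)\to\infty$.* Use the singular frame $(0,r_n)$ with $r_n=|x_n|$. Then $p(\theta_n\gamma_n)^{p-1}\to\infty$, so we may assume $\theta_n\to\theta\in[1/\gamma,1]$.

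Apply Lemma 5 to $\tilde u_n$ on $\mathbb R^2$, obtaining $\tilde\ell$, $\tilde S$ and $\tilde\Lambda$. The limit measure has total mass at most $m$. The frame $(x_n,\varepsilon_n)$ is regular and satisfies (18). By Step 1, the point $y_0=\lim x_n/|x_n|$ therefore belongs to $\tilde S$.

The proposition for points outside $Z$ applies at each nonzero point of $\tilde S$. It shows that $\tilde\Lambda=0$, and that each such point has height $\Gamma(\tilde\ell)$ and mass $8\pi\Gamma(\tilde\ell)\ge8\pi$. So there are finitely many of them, say $k\ge1$. Comparing heights at $y_0$ gives

$$\Gamma(\tilde\ell)=\theta\gamma. \tag{21}$$

If $0\in\tilde S$, its mass is at most $m-8\pi$. This is impossible when $m\le8\pi$, which starts the induction. Otherwise the induction hypothesis applies to $\tilde u_n$ at $0$, with the same background $\tilde\ell$.

Put $N=k+\kappa$ if $0\in\tilde S$, and $N=k$ otherwise. Undoing the scaling, we get for all large $R$

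$$\mu_n(B_{Rr_n})\to8\pi N\gamma,\qquad\int_{B_{Rr_n}}u_n\,d\mu_n\to8\pi N\gamma^2 .$$

Lemma 4 gives $N=\kappa$, which proves (19). In particular $0\notin\tilde S$, and $\kappa=k$ is an integer. For large $R$ we also have $\bar u_n(0,Rr_n)\to\tilde\ell/\theta$. Together with (21), this proves (20).

**Step 3: there is no other mass.** By (19), $m\ge8\pi\kappa\gamma>4\pi\kappa$. So $\Lambda=0$ by Lemma 5. Choose $\rho_n\to0$ so slowly that $\mu_n(B\setminus B_{\rho_n})\to0$. Lemma 4 in the frame $(0,\rho_n)$ gives

$$m^2=8\pi\kappa\lim\int_Bu_n\,d\mu_n\le8\pi\kappa\gamma m .$$

Hence $m=8\pi\kappa\gamma$ and $\int_B(\gamma_n-u_n)\,d\mu_n\to0$.

For every $t$, the set $\{u_n\le\frac12\}$ contributes $o(1)$ to $\int_BpW_nu_n^{p-1+t}$. On the rest of $B$ we have $|u_n^{t-1}-\gamma_n^{t-1}|\le C_t(\gamma_n-u_n)$. Therefore

$$\int_BpW_nu_n^{p-1+t}\to m\gamma^{t-1}=8\pi\kappa\gamma^t .$$

**Step 4: the height.** In all three cases, $\log(r_n^2W_n(\xi_n))=(2\kappa+o(1))\log r_n$. Thus

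$$\frac1p\log\frac1{r_n}\to-\frac{\log\theta}{2\kappa}.$$

Apply (6) with centre $c_n$ and radii $Rr_n$ and $\rho$, where $\rho$ is half the radius of $B$. We have $\bar u_n(c_n,\rho)\to\ell$. By (19) and Step 3, the masses in the integral tend uniformly to $8\pi\kappa\gamma$ as $n\to\infty$ and then $R\to\infty$. Using (20), we obtain

$$\gamma\bigl(1-2\log(\theta\gamma)\bigr)-\ell=-2\gamma\log\theta .$$

The terms containing $\theta$ cancel, leaving $\ell=\gamma(1-2\log\gamma)$. Since $\gamma\ge1$, this means $\gamma=\Gamma(\ell)$. ∎

**Proof of Theorem A.** The functions $U_n$ are positive and superharmonic, and $U_n(x_n)\le C$. So they are bounded in $L^1_{\rm loc}$, and hence in $W^{1,1}_{\rm loc}$. In particular $\ell_n=O(1/p_n)$ and $\ell=0$. By Lemma 5, $U_n$ is locally bounded off $S$, so the measures in (2) tend to zero there. Proposition 6 and $\Gamma(0)=\sqrt e$ give the remaining assertions. ∎

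## 5. Proof of Theorem B

Now let $u_n\to h$ be any sequence as in Corollary 3, and take $M_n=p_n$. Call $x_n\to a\in\Omega$ a *peak sequence* if $\liminf u_n(x_n)>h(a)$.

**Lemma 7.** *Let $x_n\to a$ be a peak sequence. Let $(c_n,r_n)$ be a frame of order $\kappa$ with $|x_n-c_n|=o(r_n)$ and $r_n=Rp_n^{-j}$, where $R>0$ and $j\ge3$ are fixed. Then*

$$\sup_{B_{r_n}(c_n)}u_n\to\Gamma(h(a)),\qquad\int_{B_{r_n}(c_n)}p_nW_nu_n^{p_n-1+t}\to8\pi\kappa\,\Gamma(h(a))^t .$$

*Proof.* The frame is small, and $\theta_n\to1$ by (4). Apply Lemma 5 to $\tilde u_n$. By (16), $\tilde\ell=h(a)$. We have $0\in\tilde S$, since otherwise $u_n(x_n)\to h(a)$.

Proposition 6 applies at every point of $\tilde S$, with the same height $\gamma=\Gamma(h(a))$. The total limiting mass is finite, so $\tilde S$ is finite. Let $N=\sum_{y\in\tilde S}\tilde\kappa(y)$. The two limits in Lemma 4 are $8\pi N\gamma$ and $8\pi N\gamma^2$, so $N=\kappa=\tilde\kappa(0)$. Thus $\tilde S=\{0\}$. Proposition 6 on the unit disc gives the result. ∎

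Let $m_0=8\pi\min_\Omega\kappa$. For every peak sequence $x_n\to a$ and every $j\ge3$, we claim that

$$\begin{gathered}\limsup u_n(x_n)\le\Gamma(h(a))\le\liminf\sup_{B_{2p_n^{-j}}(x_n)}u_n,\\ \liminf\mu_n\bigl(B_{2p_n^{-j}}(x_n)\bigr)\ge m_0 .\end{gathered} \tag{22}$$

Along a subsequence with $d(x_n)\le p^{-j-1}$, apply Lemma 7 to the singular frame $(a,p^{-j})$. Along a subsequence with $d(x_n)>p^{-j-1}$, apply it to the regular frame $(x_n,p^{-j-2})$. This proves (22).

**Part 3.** Let $x_n\to a$. Superharmonicity and (16) give $\liminf u_n(x_n)\ge h(a)$. Since $\Gamma(h(a))\ge h(a)$, (22) gives $\limsup u_n(x_n)\le\Gamma(h(a))$. Part 3 follows by continuity of $h$.

**Part 4.** Choose a compact neighbourhood $K'\subset\{h<1\}$ of $K$, and set

$$Y_n=\{y\in K':u_n(y)\ge1\}.$$

Every convergent sequence of points $y_n\in Y_n$ is a peak sequence.

By (10), $\mu_n(\{d\le p^{-2}\})\le C$. The sets $\{p^{-j-2}\le d\le p^{-j+2}\}$, for $j=5,10,15,\dots$, are disjoint. So along a subsequence there is a fixed $j$ for which this set has mass at most $m_0/2$. By (22) with exponent $j+3$, for large $n$ no point of $Y_n$ satisfies $p^{-j-1}\le d\le p^{-j+1}$.

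Put $r_n=p^{-j}$. Let $X_n$ consist of

* the points $q\in Z$ with $\operatorname{dist}(q,Y_n)<p^{-j-1}$, and
* a maximal subset of $Y_n\cap\{d>p^{-j+1}\}$ with mutual distances at least $r_n$.

For large $n$ we have $X_n\subset K'$. Any sequence $c_n\in X_n$ has a subsequence along which Lemma 7 applies to $(c_n,Rr_n)$ for every $R>0$, with order $\kappa(c_n)$. This proves (3), uniformly on $X_n$. It also gives

$$\sup_{x\in X_n}\mu_n\bigl(B_{3r_n}(x)\setminus B_{r_n/4}(x)\bigr)\to0 .$$

By (22), for large $n$ the set $Y_n$ therefore misses every annulus $\overline B_{2r_n}(x)\setminus B_{r_n/2}(x)$ with $x\in X_n$. It follows that the discs $B_{r_n}(x)$ are disjoint, and that the discs $B_{r_n/2}(x)$ cover $Y_n$.

Finally, suppose that $x_n\in K$ lies outside all the discs $B_{r_n}(x)$ and that $u_n(x_n)\ge h(x_n)+\varepsilon$ along a subsequence. Since $\Gamma(h)>1$ on $K$, (22) gives a point of $Y_n$ within distance $o(r_n)$ of $x_n$. This contradicts the covering property. Together with the lower bound in part 3, this proves the uniform convergence. ∎

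## 6. Proof of Theorem C

We use the inversion and moving plane argument of [FLN], with the weight treated as in [MW].

**Lemma 8.** *There are a compact set $K_0\subset\Omega$ and $\rho>0$ such that, for every $x\in\Omega\setminus K_0$, some disc $B\subset K_0$ of radius $\rho$ satisfies $u_n(x)\le\inf_Bu_n$ for all $n$.*

*Proof.* Let $\xi\in\partial\Omega$, and choose coordinates in which the inner normal at $\xi$ is $e_1$. For a small $\varepsilon>0$, independent of $\xi$ and $n$, substitute

$$x=\xi-\varepsilon e_1+\varepsilon y/|y|^2 .$$

The image $\Omega^*$ of $\Omega$ lies in the unit disc. The function $u^*(y)=u(x)$ solves $-\Delta u^*=W^*(u^*)^p$, where $W^*(y)=\varepsilon^2|y|^{-4}W(x)$.

As $\varepsilon\to0$, the part of $\Omega^*$ in $\{|y|\ge\frac12\}$ converges in $C^1$ to the corresponding part of the disc with diameter $[0,e_1]$. That disc has outer normal $2y-e_1$. Hence, for small $\varepsilon$ and every unit vector $e$, the following hold in $\{y\cdot e\ge\frac34\}$:

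* the outer normal $\nu$ of $\Omega^*$ satisfies $\nu\cdot e>0$;
* $\partial_e\log W^*\le(-4y\cdot e+C\varepsilon)/|y|^2<0$.

So for $\lambda\ge\frac78$ the cap $\Omega^*\cap\{y\cdot e>\lambda\}$ reflects into $\Omega^*$, and reflection increases $W^*$. Under these conditions the method of moving planes [GNN, BN] gives $\partial_eu^*\le0$ in $\Omega^*\cap\{y\cdot e>\frac78\}$.

Integrating along segments, we get $u^*(\tau e_1)\le u^*(y)$ for $0.99\le\tau<1$ and $y\in B_{0.001}(0.9e_1)$. As $\xi$ varies, the points $\tau e_1$ correspond to a full collar of $\partial\Omega$. The small discs correspond to discs of one fixed radius inside a fixed compact subset of $\Omega$. ∎

Consequently

$$\|u_n\|_\infty=\max_{K_0}u_n,\qquad\sup_{\Omega\setminus K_0}u_n\le C\int_{K_0}u_n. \tag{23}$$

**Part 1.** The upper bound follows from (23) and Theorem B(3). The elliptic estimate $\|u\|_\infty\le C\|W\|_{L^s}\|u\|_\infty^p$ gives the lower bound.

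**Part 2.** We argue along subsequences, with maximum points $x_n\to a\in K_0$.

If $\int|\nabla u_n|^2\to0$, then $h=0$. By part 1, $x_n$ is a peak sequence. So (22) and part 1 give $\|u_n\|_\infty\to\sqrt e$.

Conversely, suppose $\|u_n\|_\infty\to\sqrt e$. Theorem B(3) gives $h(a)=0$, so $h\equiv0$ by the minimum principle. Testing (1) with a cutoff gives $\int_{K_0}Wu^p\to0$. By (23), $u\to0$ uniformly outside $K_0$. Hence $\int|\nabla u|^2=\int Wu^{p+1}\to0$.

In this situation apply Theorem B(4) with $K\supset K_0$. For large $n$ we have $u_n\le\frac12$ outside the discs, and so $X_n\ne\emptyset$. The region outside the discs contributes $o(1)$ to $p\int Wu^{p+1}$. Summing (3) with $t=2$ gives the energy formula.

**Part 3.** By Green's representation, $p_nu_n$ is bounded in $L^1(\Omega)$. So Theorem A applies, and (23) bounds $p_nu_n$ outside $K_0$. Thus $S\subset K_0$ is finite, and (2) holds on $\overline\Omega$. Part 1 shows that $S\ne\emptyset$. ∎

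## 7. Examples

### Proof of Theorem D

Let $\mathcal A=\{1<|z|<2\}$, and let $k$ be an integer with $1\le k\le p$. Let $\Sigma$ be the minimum of $\int|\nabla v|^2/\|v\|_{p+1}^2$ over nonzero $v\in H_0^1(\mathcal A)$ invariant under rotation by $2\pi/k$.

Take the $k$ disjoint discs of radius $1/(2k)$ centred at the points $\frac32e^{2\pi il/k}$. In each, take the function that equals $1$ on the concentric disc of radius $e^{-p}/(2k)$, vanishes on the boundary, and is harmonic in between. The sum of these functions has Dirichlet integral $2\pi k/p$, and its $L^{p+1}$ norm is bounded below by an absolute constant. So $\Sigma\le Ck/p$.

By symmetric criticality, a multiple of a nonnegative minimizer is a positive Dirichlet solution $v_{p,k}$ of $-\Delta v=v^p$. It satisfies

$$\int_{\mathcal A}|\nabla v_{p,k}|^2=\Sigma^{(p+1)/(p-1)}\le C_0k/p. \tag{24}$$

**Part 1.** Let $k_n=\lfloor\varepsilon p_n\rfloor$ and $u_n=v_{p_n,k_n}$. The limit $h$ is radial, lies in $H_0^1(\mathcal A)$, and satisfies $\int|\nabla h|^2\le C_0\varepsilon$. So $h<1$ if $\varepsilon$ is small.

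Maximum points $x_n\to a\in K_0$ then form a peak sequence. By (22), $\|u_n\|_\infty\to\Gamma(h(a))>1$.

The $k_n$ rotated copies of $B_{2p^{-3}}(x_n)$ are disjoint. By (22), each carries $\int u_n^{p}\ge(8\pi-o(1))/p$. Hence $-\Delta h$ has mass at least $8\pi\varepsilon$. Thus $h>0$ in $\mathcal A$, and $\Gamma(h(a))<\sqrt e$.

**Part 2.** Let $\kappa=\alpha+1$ and $v_n=v_{p_n,1}$. By (24) and Theorem C, $\|v_n\|_\infty\to\sqrt e$. Choose a maximum point $\zeta_n\in K_0$, and rotate $v_n$ so that this point has argument $1/p_n$. Along a subsequence $\zeta_n\to\zeta\in(1,2)$, and $|\zeta_n-\zeta|\ge\sin(1/p_n)$. Define

$$\Omega=\{z:z^\kappa+\zeta\in\mathcal A\},\qquad u_n(z)=\kappa^{2/(p_n-1)}v_n(z^\kappa+\zeta).$$

The set $\Omega$ is smooth and bounded. It is connected, because each component maps properly onto $\mathcal A$ and hence contains $0$.

The function $u_n$ solves $-\Delta u_n=|z|^{2\alpha}u_n^{p_n}$ and vanishes on $\partial\Omega$. Conformal invariance and (24) give $p_n\int|\nabla u_n|^2\le C$. If $z_n^\kappa=\zeta_n-\zeta$, then $z_n\to0$ and

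$$p_n|z_n|^{2+2\alpha}u_n(z_n)^{p_n-1}\ge p_n\sin^2(1/p_n)\,(\sqrt e-o(1))^{p_n-1}\to\infty .\qquad∎$$

### Sharpness of Theorem B

**Example 1 (every height in $(1,\sqrt e]$ occurs).** Let $V_p$ be the positive Dirichlet solution of $-\Delta V=V^p$ in the unit disc. It is radial, has bounded mass $p\int V_p^p$, and satisfies $V_p(0)\to\sqrt e$ [RW, AG]. For $\kappa=1+\alpha>0$ and $0\le\tau<\frac14$, put $r=e^{-\tau p}$ and

$$u(x)=(\kappa r)^{2/(p-1)}V_p(r|x|^\kappa),\qquad x\in B_1 .$$

Then $-\Delta u=|x|^{2\alpha}u^p$, the mass is bounded, and $\max u\to\gamma=e^{1/2-2\tau}$. The limit $h$ is harmonic and radial, hence constant. By (22), $h=\gamma(1-2\log\gamma)$.

For $\tau>0$ we get $pu\to\infty$ everywhere, although the mass is bounded. With $\alpha=0$, this shows that [CL, Theorem 1.1] needs an additional hypothesis, such as the one in Theorem A.

**Example 2 (the mass estimate is sharp, and poles occur).** Let $\phi_p$ be the even solution of $-\phi''=\phi^p$ with $\phi(0)^{p+1}=(p+1)/2$. The identity $\phi'^2+2\phi^{p+1}/(p+1)=1$ shows that $\phi_p>0$ on $(-1,1)$ and that $\phi_p(x)\to1-|x|$ there.

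For $W=1$, the solution $u=\phi_p(\operatorname{Re}z)$ has $\mu(B_r)\sim4pr$ for each fixed $r<1$.

For $W=1/(4|z|)$, the solution $u=\phi_p(\operatorname{Re}\sqrt z)$ has $\mu(B_r)\sim2p\sqrt r$. Its limit is $h=1-|\operatorname{Re}\sqrt z|$, for which $(\partial_zh)^2=1/(16z)$.
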